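# Adding the top-quark width: SMEFT predictions at NLO for $pp\to t\bar tH$ with decaying tops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We include dimension-6 corrections to the total top-quark width in the NLO QCD prediction for $pp\to t\bar tH$ in the di-lepton channel. The existing calculation with effective operators in production and decay keeps the Standard Model width. We compute in closed form the missing ${\cal O}(\alpha_s)$ terms of the width proportional to $C_{tG}C_{tW}$ and $C_{tG}^2$. We then derive a transformation of the cross-section coefficients that is exact at ${\cal O}(\Lambda^{-2})$ for any cuts and respects the branching-ratio sum rule at ${\cal O}(\Lambda^{-4})$. Applied to the published fiducial results at 13.6 TeV, it changes the linear ${\cal O}_{tW}$ term from $+0.872$ fb to $-0.060$ fb. The four second-order terms involving this operator also fall by more than an order of magnitude. Finally, we obtain the dependence of the charged-lepton spin analysing power on $C_{tG}$ in closed form.

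## 1 Introduction

Particles too heavy to be produced at the LHC can still alter the interactions of known ones. The Standard Model Effective Field Theory (SMEFT) describes the leading changes through

$$ {\cal L}={\cal L}_{\rm SM}+\sum_i\frac{C_i}{\Lambda^2}{\cal O}_i+\dots \tag{1.1}$$

The process $pp\to t\bar tH$ probes the top-Higgs, Higgs-gluon and top-gluon interactions. Since it is measured through decay products, it also depends on the $Wtb$ vertex.

NLO QCD predictions in SMEFT with stable top quarks were obtained in Ref. [2]. Bevilacqua, Reinartz and Worek [1] recently included the decays in the narrow-width approximation (NWA), with the operators ${\cal O}_{t\phi},{\cal O}_{\phi G},{\cal O}_{tG},{\cal O}_{tW}$ and NLO corrections at both stages. They find that ${\cal O}_{tW}$ raises the fiducial cross section by 31.5% at linear order for $C_{tW}/\Lambda^2=1\ {\rm TeV}^{-2}$. They fix the total width $\Gamma_t$ to its SM value, note that its SMEFT expansion depends on the truncation, and leave that problem open.

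It is known that partial and total widths must be varied together. This has been studied for single-top production, including multiple insertions [3], and for $t\bar tH$ at LO [4]. Linearised width corrections are available in SMEFTsim [5], and the NLO width enters the off-shell single-top calculation of Ref. [6]. For $\Gamma_t$ itself, the ${\cal O}(\alpha_s)$ corrections are known in the SM [7], for anomalous $Wtb$ couplings [8], and at linear order in $C_{tG}$ [9, 10]. Ref. [11] gives current constraints. To our knowledge, the width terms $C_{tG}C_{tW}$ and $C_{tG}^2$ have not been given, and no NLO prediction for $t\bar tH$ with decays includes the SMEFT width.

We supply both here. The calculation is analytic, and all hadronic integrals are taken from the tables of Ref. [1].

Section 2 fixes the operators and Section 3 gives the width. Section 4 derives the corrected cross section. Integrated and differential results follow in Sections 5 and 6, and we conclude in Section 7. The appendices contain the integrals.

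## 2 Effective dimension-6 operators in top-quark decay

We use the conventions of Ref. [1], with real coefficients, $m_b=0$, $V_{tb}=1$ and an on-shell $W$ boson. Two of the four operators affect the decay through ${\cal O}(\alpha_s)$:

$$ {\cal O}_{tG}=g_s(\bar Q\sigma^{\mu\nu}T^at)\tilde\phi\,G^a_{\mu\nu}+{\rm h.c.},\qquad {\cal O}_{tW}=(\bar Q\sigma^{\mu\nu}\tau^It)\tilde\phi\,W^I_{\mu\nu}+{\rm h.c.} \tag{2.1}$$

Here $\sigma^{\mu\nu}=\frac i2[\gamma^\mu,\gamma^\nu]$, and gauge fields enter the covariant derivative as $\partial_\mu-igA_\mu$. We define

$$ c=\frac{\sqrt2\,v\,m_t}{\Lambda^2}C_{tG},\qquad w=\frac{\sqrt2\,v^2m_t}{m_W\Lambda^2}C_{tW},\qquad \hat\alpha=\frac{\alpha_sC_F}{4\pi}, $$

$$ y=\frac{m_W^2}{m_t^2},\qquad z=1-y,\qquad L=\ln\frac{\mu_{EFT}^2}{m_t^2}, \tag{2.2}$$

and set $m_t=1$ in analytic expressions. The vertices for an outgoing $W$ of momentum $q$ and an outgoing gluon of momentum $k$ are

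$$ V^\mu=\gamma^\mu P_L+\frac w2[\gamma^\mu,\not q]P_R,\qquad \gamma^\nu+\frac c2[\gamma^\nu,\not k]. \tag{2.3}$$

The anomalous dimension matrix of Ref. [1] gives $dw/dL=\hat\alpha(w+2c)$.

Let $p$ and $p_b$ be the quark momenta and $e$ the $W$ polarisation. The Born amplitude is $(1+w)J_1-wJ_2$, with

$$ J_1=\bar u_bP_R\not e^{\,*}u_t,\qquad J_2=2\,p\cdot e^*\;\bar u_bP_Ru_t. \tag{2.4}$$

The spin sums $T_{ab}=\sum J_aJ_b^*$ are

$$ yT_{11}=z(1+2y),\qquad yT_{12}=z^2,\qquad yT_{22}=z^3. \tag{2.5}$$

As in Ref. [1], we omit dimension-8 operators and allow at most one insertion in each decay amplitude.

## 3 The top-quark width at NLO in QCD

Put $\Gamma_0=G_Fm_t^3/(8\sqrt2\pi)$, $s=2p_b\cdot k$ and $\tau=2p\cdot k$. With couplings and colour factors removed from the two- and three-body amplitudes,

$$ \frac{\Gamma_t}{\Gamma_0}=yz\sum|M_2|^2+y\hat\alpha\int_0^zd\tau\int_0^{\tau(z-\tau)/(1-\tau)}\!ds\,\sum|M_3|^2 . \tag{3.1}$$

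We write the result as

$$ \frac{\Gamma_t}{\Gamma_0}=z^2\Big[(1+2y)\big(1+\tfrac{\alpha_s}{\pi}k_0\big)+6yw\big(1+\tfrac{\alpha_s}{\pi}k_1\big)+y(2+y)w^2\big(1+\tfrac{\alpha_s}{\pi}k_2\big)\Big]+\hat\alpha\big(c\,g_1+cw\,g_2+c^2g_3\big). \tag{3.2}$$

### 3.1 Terms without the chromomagnetic operator

The functions $k_n$ are known [7, 8]. With $\Omega=-\frac83{\rm Li}_2(y)-\frac43\ln y\ln z-\frac{4\pi^2}9$,

$$\begin{aligned}
k_0&=\Omega-\frac{2(5+4y)}{3(1+2y)}\ln z-\frac{4y(1+y)(1-2y)}{3z^2(1+2y)}\ln y+\frac{5+9y-6y^2}{3z(1+2y)},\\
k_1&=\Omega-\frac{2(2+7y)}{9y}\ln z-\frac{4y(3-2y)}{9z^2}\ln y+\frac{17-21y}{9z}-\frac L3,\\
k_2&=\Omega-\frac{2(8+y)}{3(2+y)}\ln z-\frac{4y(2-2y-y^2)}{3z^2(2+y)}\ln y+\frac{32-13y-7y^2}{9z(2+y)}-\frac{2L}3 .
\end{aligned}\tag{3.3}$$

We take $k_{1,2}$ from the equivalent $b\to s\ell^+\ell^-$ functions in Eqs. (30) and (32) of Ref. [12]. Removing the $\overline{\rm MS}$ mass contained in the dipole operator there gives $k_1=2\omega_{79}+\frac43+L$ and $k_2=2\omega_7+\frac83+2L$.

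### 3.2 Chromomagnetic terms

The renormalised one-loop amplitude with one ${\cal O}_{tG}$ insertion is derived in Appendix A. It equals $\hat\alpha c\,(f_1J_1+f_2J_2)$, where

$$ f_1=-2L-5-\frac zy\ln z,\qquad f_2=2L+4+\frac{1-2y}{y}\ln z. \tag{3.4}$$

By Eq. (2.5), its interference with the Born amplitude adds to $\Gamma_t/\Gamma_0$ the amount

$$ 2\hat\alpha c\,z^2\big[(1+2y)f_1+zf_2+wy\,(3f_1+zf_2)\big]. \tag{3.5}$$

For real emission we choose a gluon polarisation with $\varepsilon\cdot p=\varepsilon\cdot k=0$. With $V=e^*_\mu V^\mu$, Eq. (A.1) gives

$$ M_3=\bar u_b\left[\frac{2p_b\cdot\varepsilon+\not\varepsilon\not k}{s}\,V-V\,\frac{\not\varepsilon\not k}{\tau}+c\not e^{\,*}P_LX\right]u_t,\qquad X=\not\varepsilon-\frac{2\not\varepsilon\not k}{\tau}. \tag{3.6}$$

On $u_t$, the matrix $X$ acts as $-\not\varepsilon\not n$, where $n=2k/\tau-p$ is the gluon direction in the top rest frame. Therefore

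$$ \sum_\varepsilon X(\not p+1)\bar X=2(\not p+1),\qquad \sum_\varepsilon\not\varepsilon\not k(\not p+1)\bar X=-2\not k(1+\not p). $$

The remaining traces are four-dimensional. They use $2p_b\cdot q=z-\tau$, $2p\cdot q=1+y-s$ and $\sum_\varepsilon(p_b\cdot\varepsilon)^2=s[\tau(z-\tau)-s(1-\tau)]/\tau^2$. Multiplying the first two terms of Eq. (3.6) by the conjugate of the third and summing over spins gives $c$ times the following entries.

| Part of $V$ | Emission from $b$ | Emission from $t$ |
|---|---|---|
| SM | $\frac2y\big[2y-1+\tau+\frac{s(1-\tau)}\tau\big]$ | $\frac{2s}\tau+\frac{2(z-\tau)(\tau-s)}{y\tau}$ |
| Coefficient of $w$ | $2y+\frac{2s(1-\tau)}\tau$ | $4(z-\tau)+2s-\frac{2s}\tau$ |

Adding twice these entries to the square of the third term, we find that the $c$-dependent part of $y\sum|M_3|^2$ is

$$ 4cy\Big(1+\frac{2s}\tau\Big)+4cwy\big[2(z-\tau)+y\big]+2c^2\big[(1+2y)(z-\tau)+s(2y-1+\tau)\big]. \tag{3.7}$$

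This is integrable without a regulator. The integrals (B.1) and Eq. (3.5) give

$$\begin{aligned}
g_1&=-2z(1+11y-20y^2)-8z^3\ln z+4y^2(3+y)\ln y-12yz^2L,\\
g_2&=-\tfrac23yz(31-14y-11y^2)-4(1+y)z^3\ln z-4y^3\ln y-4y(2+y)z^2L,\\
g_3&=\tfrac14z(1+y+13y^2-3y^3)+3y^2\ln y .
\end{aligned}\tag{3.8}$$

The function $g_1$ is known [9, 10], while $g_2$ and $g_3$ are new.

### 3.3 Validation of the calculation

- The ultraviolet poles cancel against the counterterm fixed by Ref. [1], and Eq. (3.2) is independent of $L$ through ${\cal O}(\alpha_s)$.
- Our $g_1$ agrees with Appendix A.1 of Ref. [10], allowing for the opposite sign convention for the chromomagnetic coefficient. The field renormalisation (A.3) agrees with Ref. [9].
- For $z\to0$, $J_2$ is negligible and the Born amplitude is proportional to $1+w$. Thus $g_1$ and $g_2$ must have the same limit. At $L=0$ both tend to $-30z^2$.
- With $\alpha_s(m_t)=0.1077$, Eq. (3.2) reproduces the SM widths 1.4807 GeV and 1.3536 GeV used in Ref. [1].

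## 4 Cross sections with the SMEFT width

### 4.1 Expansion in the Wilson coefficients

From now on $\Lambda=1$ TeV. We write

$$ \frac{\Gamma_t}{\Gamma_t^{\rm SM}}=1+a+b,\qquad a=\sum_ia_iC_i,\qquad b=\sum_{i\le j}b_{ij}C_iC_j. \tag{4.1}$$

Let $P=P_0+P_1$, $D=D_0+D_1$ and $\bar D=\bar D_0+\bar D_1$ be the amplitudes for production, top decay and antitop decay. The subscript counts insertions, and top-quark spin indices are contracted in products.

For a given set of cuts or histogram bin, let $\langle A|B\rangle$ be the phase-space integral of $A^*B$. It includes parton densities, virtual and real corrections, and the factor $(\Gamma_t^{\rm SM})^{-2}$. All products are expanded through NLO. Define

$$ N_0=P_0D_0\bar D_0,\qquad N_1=P_1D_0\bar D_0+P_0D_1\bar D_0+P_0D_0\bar D_1. $$

The quantities computed in Ref. [1] are

$$ \sigma_{\rm SM}=\langle N_0|N_0\rangle,\qquad \sigma^{(1)}=\sum_iC_i\sigma_i=2{\rm Re}\langle N_0|N_1\rangle,\qquad \sigma^{(2)}=\sum_{i\le j}C_iC_j\sigma_{ij}=\langle N_1|N_1\rangle. \tag{4.2}$$

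The properly normalised cross section is

$$ \hat\sigma=\frac{\langle PD\bar D|PD\bar D\rangle}{(1+a+b)^2}. \tag{4.3}$$

Its numerator contains one further second-order term,

$$ Y=2{\rm Re}\langle N_0|P_1D_1\bar D_0+P_1D_0\bar D_1+P_0D_1\bar D_1\rangle . $$

Part of $Y$ is needed to cancel the denominator. We isolate that part by writing $D_1=\frac a2D_0+D_\perp$, and likewise for $\bar D_1$. Put

$$ \sigma_P=2{\rm Re}\langle N_0|P_1D_0\bar D_0\rangle,\qquad \sigma_\perp=2{\rm Re}\langle N_0|P_0D_\perp\bar D_0+P_0D_0\bar D_\perp\rangle, $$

and let $Y_\perp$ be $Y$ with $D_1,\bar D_1$ replaced by $D_\perp,\bar D_\perp$. Substitution gives

$$ \sigma^{(1)}=\sigma_P+\sigma_\perp+2a\,\sigma_{\rm SM},\qquad Y=Y_\perp+a\,\sigma_P+\tfrac a2\sigma_\perp+\tfrac{a^2}2\sigma_{\rm SM}. \tag{4.4}$$

We eliminate $\sigma_P$ and expand $(1+a+b)^{-2}=1-2a+3a^2-2b+\dots$. The first-order term of Eq. (4.3) is

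$$ \boxed{\hat\sigma_i=\sigma_i-2a_i\,\sigma_{\rm SM}} \tag{4.5}$$

and the second-order term is

$$ \sigma^{(2)}-a\sigma^{(1)}+\big(\tfrac32a^2-2b\big)\sigma_{\rm SM}-\tfrac a2\sigma_\perp+Y_\perp . $$

Since ${\cal O}_{tW}$ does not enter production, $\sigma_\perp=C_{tW}\hat\sigma_{tW}+C_{tG}\delta_{tG}$, where $\delta_{tG}={\cal O}(\alpha_s)$. The second-order term is therefore $\hat\sigma^{(2)}+\Delta$, with

$$ \boxed{\hat\sigma^{(2)}=\sigma^{(2)}-a\,\sigma^{(1)}+\big(\tfrac32a^2-2b\big)\sigma_{\rm SM}-\tfrac a2C_{tW}\hat\sigma_{tW}} \tag{4.6}$$

and

$$ \Delta=Y_\perp-\tfrac a2C_{tG}\,\delta_{tG}. \tag{4.7}$$

Equation (4.5) is the complete ${\cal O}(\Lambda^{-2})$ result. Equation (4.6) defines our truncation at ${\cal O}(\Lambda^{-4})$. It requires only the coefficients (4.2) and the width. Through NLO, its components are

$$\begin{aligned}
\hat\sigma_{i,j}&=\sigma_{i,j}-a_j\sigma_i\qquad(i=t\phi,\phi G;\ \ j=tG,tW),\\
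\hat\sigma_{tG,tG}&=\sigma_{tG,tG}-a_{tG}\sigma_{tG}-2b_{tG,tG}\,\sigma_{\rm SM},\\
\hat\sigma_{tG,tW}&=\sigma_{tG,tW}-a_{tW}\sigma_{tG}-a_{tG}\big(\sigma_{tW}+\tfrac12\hat\sigma_{tW}\big)+(3a_{tG}a_{tW}-2b_{tG,tW})\sigma_{\rm SM},\\
\hat\sigma_{tW,tW}&=\sigma_{tW,tW}-\tfrac32a_{tW}\sigma_{tW}+\big(\tfrac52a_{tW}^2-2b_{tW,tW}\big)\sigma_{\rm SM}.
\end{aligned}\tag{4.8}$$

### 4.2 The branching-ratio sum rule

If an observable is inclusive over both decays, it must equal the stable-top result times the leptonic $W$ branching ratios. We now show that our truncation has this property exactly.

The decay amplitudes have no absorptive part through ${\cal O}(\alpha_s)$, since $q^2<m_t^2$ and the coefficients are real. Time reversal then relates complex conjugation to a reflection of all momenta in a plane containing the spin axis. The diagonal entries of $D_0^\dagger D_1$ are thus real after integration over any region invariant under that reflection.

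After full integration, rotational invariance makes this spin matrix proportional to the identity. Equation (4.1) fixes the constant, so

$$ \int D_0^\dagger D_1=\frac a2\int D_0^\dagger D_0,\qquad \int D_0^\dagger D_\perp=0,\qquad \int D^\dagger D=(1+a+b)\int D_0^\dagger D_0. \tag{4.9}$$

The same holds for the antitop by CP. The last identity shows that Eq. (4.3) obeys the sum rule. Every term of $\Delta$ contains $D_0^\dagger D_\perp$ or its antitop counterpart, so $\Delta=0$ for inclusive decays. Hence Eqs. (4.5) and (4.6) obey the sum rule on their own, in every bin of the production phase space.

Simply dividing the polynomial of Ref. [1] by $(1+a+b)^2$ would fail this test. For $i=t\phi,\phi G$ and inclusive decays, $\sigma_{i,tW}=a_{tW}\sigma_i$. Division would leave a cross term $-a_{tW}\sigma_i\simeq-0.17\sigma_i$, where the correct value is zero.

### 4.3 The remainder

With cuts, $\Delta$ need not vanish. For $i=t\phi,\phi G$ it can be related to $\hat\sigma_{i,tW}$.

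Consider the top-spin matrices $A=P_iP_0^\dagger$, contracted with the SM antitop decay, and $B=D_0^\dagger D_\perp$, restricted to its $C_{tW}$ part. The integrands of $\hat\sigma_{i,tW}$ and $\Delta_{i,tW}$ are $2{\rm Re\,Tr}(A^\dagger B)$ and $2{\rm Re\,Tr}(AB)$, plus the antitop terms. Their difference gives

$$ \hat\sigma_{i,tW}+\Delta_{i,tW}=2\hat\sigma_{i,tW}+R_i,\qquad R_i=\int{\rm Tr}\big[(A-A^\dagger)(B-B^\dagger)\big]+(t\leftrightarrow\bar t). \tag{4.10}$$

There are two cases in which $R_i$ vanishes.

- The operator ${\cal O}_{t\phi}$ rescales the Yukawa coupling. Through NLO, $P_{t\phi}$ is a real multiple of $P_0$, so $A$ is Hermitian and $R_{t\phi}=0$ for any cuts.
- Suppose the observable depends on the decays only through the charged-lepton momenta. After the other momenta are integrated, $B$ is diagonal along the lepton axis. It is real by Section 4.2, so $R_i=0$ for both operators.

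In these cases the complete cross term of Eq. (4.3) is twice $\hat\sigma_{i,tW}$. The missing half is visible in the LO numbers of Ref. [1], which satisfy $\sigma_{t\phi,tW}\,\sigma_{\rm SM}/(\sigma_{t\phi}\sigma_{tW})=0.500$.

## 5 Integrated cross-section results

We adopt the setup of Ref. [1]:

- $\sqrt s=13.6$ TeV and NNPDF3.1;
- $m_t=172.5$ GeV, $m_W=80.379$ GeV and $G_F=1.166378\times10^{-5}\ {\rm GeV}^{-2}$;
- $\mu_R=\mu_F=235$ GeV and $\mu_{EFT}=m_t$;
- $p_T>25$ GeV and $|y|<2.5$ for leptons and $b$-jets, with $\Delta R_{\ell\ell},\Delta R_{bb}>0.4$.

Then $c=0.060066\,C_{tG}$, $w=0.183996\,C_{tW}$ and $(k_0,k_1,k_2)=(-2.5043,-2.2344,-2.5533)$. We take the coupling in the decays to be $\alpha_s(\mu_R)=0.1033$. Expanding Eq. (4.1) in $\alpha_s$ gives

$$\begin{aligned}
a_{tW}&=0.167125+0.001483, & b_{tW,tW}&=0.011363-0.000018,\\
a_{tG}&=0-0.002858, & b_{tG,tW}&=0-0.000341,\qquad b_{tG,tG}=0+0.000006.
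\end{aligned}\tag{5.1}$$

In each entry the second number is the ${\cal O}(\alpha_s)$ term. It multiplies LO cross sections, while the first number multiplies NLO ones. For example,

$$ \hat\sigma^{\rm NLO}_{tW}=\big[0.8719-2(0.167125)(2.7680)-2(0.001483)(2.3166)\big]\,{\rm fb}=-0.0602\ {\rm fb}. \tag{5.2}$$

**Table 1.** Fiducial coefficients in fb for $pp\to e^+\nu_e\,\mu^-\bar\nu_\mu\,b\bar b\,H+X$. The columns $\sigma$ are from Table 6 of Ref. [1]. The columns $\hat\sigma$ follow from Eqs. (4.5) and (4.8) and exclude $\Delta$. Coefficients involving neither $C_{tG}$ nor $C_{tW}$ are unchanged, and only those needed as input are shown.

| Term | $\sigma^{\rm LO}$ | $\hat\sigma^{\rm LO}$ | $\sigma^{\rm NLO}$ | $\hat\sigma^{\rm NLO}$ | $\hat{\cal K}$ |
|---|---|---|---|---|---|
| SM | 2.3166 | 2.3166 | 2.7680 | 2.7680 | 1.19 |
| $t\phi$ | −0.2835 | −0.2835 | −0.3519 | −0.3519 | 1.24 |
| $\phi G$ | 1.6262 | 1.6262 | 2.5292 | 2.5292 | 1.56 |
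| $tG$ | 2.4217 | 2.4217 | 2.8249 | **2.8381** | 1.17 |
| $tW$ | 0.7238 | **−0.0505** | 0.8719 | **−0.0602** | 1.19 |
| $t\phi,tG$ | −0.1482 | −0.1482 | −0.1794 | **−0.1802** | 1.22 |
| $\phi G,tG$ | 1.5954 | 1.5954 | 2.4966 | **2.5012** | 1.57 |
| $tG,tG$ | 3.4828 | 3.4828 | 4.3464 | **4.3533** | 1.25 |
| $t\phi,tW$ | −0.0443 | **0.0031** | −0.0553 | **0.0039** | 1.3 |
| $\phi G,tW$ | 0.2548 | **−0.0170** | 0.3980 | **−0.0271** | 1.60 |
| $tG,tW$ | 0.3795 | **−0.0252** | 0.4448 | **−0.0306** | 1.21 |
| $tW,tW$ | 0.0754 | **0.0031** | 0.0906 | **0.0037** | 1.2 |

The main result is

$$ \frac{\hat\sigma_{tW}^{\rm NLO}}{\sigma_{\rm SM}^{\rm NLO}}=-0.022\qquad\text{in place of}\qquad\frac{\sigma_{tW}^{\rm NLO}}{\sigma_{\rm SM}^{\rm NLO}}=+0.315 . \tag{5.3}$$

The dependence on $C_{tW}$ has the opposite sign and is 14 times weaker. With the SM width, the operator raises the $t\to bW$ branching ratio above one. Once this is corrected, only a change in acceptance remains.

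The three cross terms with ${\cal O}_{tW}$ also change sign, and the quadratic term falls by a factor of 24. By Eq. (4.10), the complete $(t\phi,tW)$ coefficient, including $\Delta$, is $0.008$ fb at NLO. The linear ${\cal O}_{tG}$ term rises by 0.5%.

The large cancellation in Eq. (5.2) allows two consistency checks.

- The ${\cal K}$-factor of $\hat\sigma_{tW}$ equals the SM value, 1.19. Omitting the NLO term of $a_{tW}$ would give 1.06, so that term matters at this accuracy.
- Table 8 of Ref. [1] uses $\mu_{EFT}=235$ GeV, which lowers $\sigma_{tW}$ by 0.0050 fb. Repeating Eq. (5.2) at this scale gives $-0.0599$ fb. The remaining shift of $+0.0003$ fb is the one predicted by the running, $-\frac{\alpha_sL}{3\pi}\hat\sigma_{tW}^{\rm LO}$.

Adding the published $\mu_R,\mu_F$ envelopes linearly gives a variation of about $\pm0.003$ in the first ratio of Eq. (5.3). This ignores their correlation. Using $\alpha_s(m_t)$ in Eq. (5.1) would shift $\hat\sigma_{tW}$ by $-0.0003$ fb. Ref. [1] does not list Monte Carlo errors for these coefficients. A relative error of $10^{-3}$ in $\sigma_{tW}/\sigma_{\rm SM}$ would change $\hat\sigma_{tW}$ by 1.5%.

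## 6 Differential cross-section predictions

### 6.1 Fiducial distributions

Equations (4.5)–(4.8) hold bin by bin. Let $\rho$ be the ratio of the normalised linear ${\cal O}_{tW}$ and SM distributions plotted in Ref. [1]. Using the integrated ${\cal K}$-factor in the small ${\cal O}(\alpha_s)$ width term, we obtain

$$ \frac{d\hat\sigma_{tW}}{d\sigma_{\rm SM}}\simeq-0.022+0.315\,(\rho-1). \tag{6.1}$$

The physical correction therefore changes sign at $\rho\simeq1.07$. The shape differences of 10–20% reported there for $p_T(\ell_1)$ and $p_T^{miss}$ correspond to variations of 3–6% of the SM prediction. They exceed the effect on the integrated rate.

### 6.2 Lepton angular distributions

Spin-correlation observables use the lepton directions in the top rest frames. When they are otherwise inclusive, they depend on the decay only through the analysing power $\kappa_\ell$, defined by $d\Gamma/d\cos\theta_\ell\propto1+\kappa_\ell\cos\theta_\ell$.

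At LO, $\kappa_\ell=1$ up to terms quadratic in the anomalous $Wtb$ couplings [13, 14]. This follows from the vanishing of the SM amplitude when the top spin is opposite to the lepton direction. We use the same zero to find the effect of ${\cal O}_{tG}$ at ${\cal O}(\alpha_s)$, setting $w=0$.

Let $\chi$ be the two-component top spinor at rest, and let $\chi_\ell$ have spin up along the lepton. A Fierz rearrangement gives

$$ |M_{\rm Born}|^2\propto(2p_b\cdot p_\nu)(2E_\ell)\,|\chi_\ell^\dagger\chi|^2 . $$

Choose $\chi$ orthogonal to $\chi_\ell$, and call the corresponding rate $\Gamma_-$. The virtual correction drops out because it multiplies a vanishing Born amplitude. The first term of Eq. (3.6) also drops out, since it leaves $\chi$ unchanged. The other two terms make the replacement

$$ \chi\ \to\ (\boldsymbol\varepsilon\cdot\boldsymbol\sigma)\big[(1+c)\Pi_+-c\,\Pi_-\big]\chi,\qquad \Pi_\pm=\tfrac12(1\pm\boldsymbol n\cdot\boldsymbol\sigma). \tag{6.2}$$

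For the two gluon helicities, $\boldsymbol\varepsilon\cdot\boldsymbol\sigma$ is $\sqrt2$ times the lowering or raising operator along $\boldsymbol n$. Each helicity thus selects one term of Eq. (6.2). With $x=\sin^2(\theta_{\ell g}/2)$, the factor $|\chi_\ell^\dagger\chi|^2$ becomes

$$ 2\big[(1+c)^2x^2+c^2(1-x)^2\big]. \tag{6.3}$$

At every phase-space point, the term linear in $c$ is exactly $2c$ times the SM result.

To integrate, put $\xi=2E_\ell$ and $\eta=2p_\ell\cdot(p-k)=\xi(1-\tau x)$. Then $2p_b\cdot p_\nu=1-\tau-\eta$. Integrating the $b\nu$ system against $\delta(2p_\ell\cdot p_\nu-y)$ gives a constant times $1/\eta$, for $y<\eta<1-\tau$. The lepton-energy integral is

$$ \int d\xi\,\xi^2\,\frac{1-\tau-\eta}\eta=\frac{h(\tau)}{6(1-\tau x)^3},\qquad h(\tau)=(z-\tau)^2(1+2y-\tau). $$

The aligned Born rate $\Gamma_+$ is given by the same expression at $\tau=0$. The gluon phase space and coupling supply $\hat\alpha\,\tau\,d\tau\,dx$. Since $\kappa_\ell=1-2\Gamma_-/\Gamma_+$ at this order,

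$$ \kappa_\ell=1-\frac{4\hat\alpha}{z^2(1+2y)}\big[(1+c)^2K_1+c^2K_2\big],\qquad K_{1,2}=\int_0^zd\tau\,\tau h(\tau)\int_0^1dx\,\frac{\{x^2,(1-x)^2\}}{(1-\tau x)^3}. \tag{6.4}$$

Appendix B gives

$$\begin{aligned}
K_1&=z(5+2y-y^2)+3y(1+y)\ln y-3(1-y^2){\rm Li}_2(z),\\
K_2&=\tfrac1{24}z(119+47y-97y^2-9y^3)+\tfrac12y(6+3y-4y^2)\ln y-3(1-y^2){\rm Li}_2(z).
\end{aligned}\tag{6.5}$$

For our masses,

$$ \kappa_\ell=1-\alpha_s\big[0.01506\,(1+c)^2+0.00748\,c^2\big]. \tag{6.6}$$

At $c=0$ this reproduces the known SM value $1-0.015\alpha_s$ [15, 16]. The linear shift is $-1.9\times10^{-4}\,C_{tG}$. Thus ${\cal O}_{tG}$ in the decays changes a decay-inclusive $t\bar tH$ spin-correlation coefficient by a relative amount of only $-3.7\times10^{-4}\,C_{tG}$.

## 7 Summary and conclusions

We have added the SMEFT top-quark width to the NLO prediction for $pp\to t\bar tH$ with decays. This required two new terms in the width and a second-order truncation that respects the branching-ratio sum rule. Nine of the fourteen SMEFT coefficients of Ref. [1] change. The linear ${\cal O}_{tW}$ effect on the fiducial rate is $-2.2\%$ per unit $C_{tW}$, in place of $+31.5\%$. We have also obtained the chromomagnetic correction to the lepton analysing power in closed form.

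The ${\cal O}(\Lambda^{-2})$ results are complete at NLO in the NWA for these four operators. At ${\cal O}(\Lambda^{-4})$, dimension-8 operators and two insertions within one production or decay amplitude remain omitted, as in Ref. [1]. The remainder $\Delta$ vanishes for inclusive decays. With the fiducial cuts we have determined it only for the $(t\phi,tW)$ term. For the other second-order terms with ${\cal O}_{tW}$ it can be as large as the small entries of Table 1, and evaluating it requires a new phase-space integration.

## Appendix A One-loop chromomagnetic amplitude

We work in $d=4-2\epsilon$ dimensions with anticommuting $\gamma_5$. Define

$$ D_t=k^2-2p\cdot k,\qquad D_b=k^2-2p_b\cdot k,\qquad U=\frac1\epsilon+L,\qquad \lambda=\frac zy\ln z. $$

Loop integrals are normalised by removing $i/(16\pi^2)$ and the usual $\overline{\rm MS}$ constant. The vertex correction is $\hat\alpha c\int e^*_\mu\,\bar u_bP_RN^\mu u_t/(k^2D_bD_t)$, with

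$$ N^\mu=\gamma_\nu(\not p_b-\not k)\gamma^\mu(\not p-\not k+1)\tfrac12[\gamma^\nu,\not k]. $$

The Dirac equation gives

$$ (\not p-\not k+1)\tfrac12[\gamma^\nu,\not k]\,u_t=\big\{D_t\gamma^\nu+(2p-k)^\nu\not k+[\gamma^\nu,\not k]\big\}u_t. \tag{A.1}$$

Put $F^\mu=\gamma_\nu(\not p_b-\not k)\gamma^\mu\gamma^\nu=4(p_b-k)^\mu-2\epsilon(\not p_b-\not k)\gamma^\mu$. Between the spinors,

$$ N^\mu=D_b\gamma^\mu(\not k+2)+k^2F^\mu+\big\{-2p\cdot k\,F^\mu+2\not p(\not p_b-\not k)\gamma^\mu\not k+2F^\mu\not k\big\}. \tag{A.2}$$

The first two terms are two-point integrals. They give $\frac12(5U+9)J_1$ and $J_2-J_1$, respectively.

For the braces, shift $k=l+r(\xi p+\bar\xi p_b)$, with $\bar\xi=1-\xi$ and $0<r,\xi<1$. The measure is $r\,dr\,d\xi$, and the denominator mass is $M^2=r^2\xi\eta$, where now $\eta=1-\bar\xi y$. There are two contributions.

- The part quadratic in $l$, with $l^\alpha l^\beta\to g^{\alpha\beta}$, is $8J_2-12J_1-8\epsilon J_2$. Its weight is $\frac12(U-\ln M^2)$, and it integrates to $(2J_2-3J_1)(U+3+\lambda)-2J_2$.
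- The part independent of $l$ is $2r\xi(z-r\eta)J_1-2r^2\xi\bar\xi yJ_2$. Its weight is $-1/M^2$, and it integrates to $(1+2\lambda)J_1-(1+\ln z/y)J_2$.

Neither has an infrared singularity.

The top self-energy linear in $c$, with $D_t=(p-k)^2-1$ off shell, is

$$ \Sigma=\hat\alpha c\,(d-1)\int\frac{2\not k-(p^2-1)+k^2+D_t}{k^2D_t}. $$

Its on-shell derivative gives

$$ \delta Z_t=\hat\alpha c\,(d-1)\big[(U+1)+2-2(U+2)\big]=-3\hat\alpha c\big(U+\tfrac13\big). \tag{A.3}$$

We add the four vertex contributions, the term $\frac12\delta Z_tJ_1$, and the mixing counterterm $2\hat\alpha c(J_1-J_2)/\epsilon$. The poles cancel, and the sum is Eq. (3.4).

## Appendix B Phase-space integrals

Let $\langle f\rangle$ denote the integral of $f$ over the region in Eq. (3.1). Then

$$\begin{aligned}
\langle1\rangle&=\tfrac12z(1+y)+y\ln y,\\
\langle2s/\tau\rangle&=\tfrac12z(1+5y)+y(2+y)\ln y,\\
\langle z-\tau\rangle&=\tfrac16z(1-5y-2y^2)-y^2\ln y,\\
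\langle s(2y-1+\tau)\rangle&=\tfrac1{24}z(-1+15y+87y^2+7y^3)+\tfrac12y^2(5+4y)\ln y .
\end{aligned}\tag{B.1}$$

The $x$ integrals in Eq. (6.4) give $K_j=\int_0^zd\tau\,h\,\varphi_j/\tau^2$, where

$$ \varphi_2=-\ln(1-\tau)-\tau-\frac{\tau^2}2,\qquad\varphi_1=\varphi_2+\frac{\tau^4}{2(1-\tau)^2}. $$

Expand $h=z^2(1+2y)-3(1-y^2)\tau+3\tau^2-\tau^3$. The integrals $I_n=\int_0^zd\tau\,\tau^n[-\ln(1-\tau)-\tau]$ are

$$\begin{aligned}
I_{-2}&=1+\frac yz\ln y, & I_{-1}&={\rm Li}_2(z)-z,\\
I_0&=z-\frac{z^2}2+y\ln y, & I_1&=z-\frac{1-y^2}4-\frac{z^3}3+y\Big(1-\frac y2\Big)\ln y .
\end{aligned}$$

Hence

$$\begin{aligned}
K_2&=z^2(1+2y)I_{-2}-3(1-y^2)I_{-1}+3I_0-I_1-\tfrac18z^3(1+3y),\\
K_1-K_2&=\tfrac1{24}z(1+y+73y^2+9y^3)+\tfrac12y^2(3+4y)\ln y,
\end{aligned}$$

which yields Eq. (6.5).
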